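\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\Sp{\mathcal{S}}
\def\Mb{\mathbf{M}}

\title{A short proof of the characterisation of Desarguesian spreads\\ by normal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rottey and Sheekey proved that an $(n-1)$-spread of $\PG(rn-1,q)$, $r>2$, with $r+1$ normal elements in general position is Desarguesian. We give a short proof that treats all $r$ at once and uses only linear algebra and Wedderburn's theorem. The same method shows, for every $q$, that it suffices for the $r+1$ normal elements to span the space.
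\end{abstract}

\section{Introduction}

An \emph{$(n-1)$-spread} of $\PG(rn-1,q)$ is a partition of its points into subspaces of dimension $n-1$. The standard examples, which go back to Segre \cite{Segre}, are the \emph{Desarguesian spreads}, obtained from the points of $\PG(r-1,q^n)$ by field reduction. They are surveyed in \cite{BL,LV}.

It is natural to ask how these spreads can be recognised geometrically. For $r=2$ and $q>2$ they are the regular spreads, by Bruck and Bose \cite{BB}. For $r>2$ they are the \emph{normal} spreads, in which the span of any two elements is partitioned by spread elements; see Barlotti and Cofman \cite{BC}. Rottey and Sheekey \cite{RS} showed that much less is needed. They call an element $E$ \emph{normal} if its span with each other element is partitioned by spread elements, and their main result \cite[Theorem 4.3]{RS} is the following.

\begin{maintheorem}
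Let $r>2$. Every $(n-1)$-spread of $\PG(rn-1,q)$ that has $r+1$ normal elements in general position is Desarguesian.
\end{maintheorem}

The proof in \cite{RS}, which is the only one we know of, first settles the case $r=3$ using nearfield spread sets. It continues by induction on $r$. Each step produces a new normal element of the spread induced in a subspace, extends that spread by a lemma of Rottey and Van de Voorde \cite{RV} on the existence and uniqueness of Desarguesian spreads, and compares the extension with the given spread.

We work with \emph{equations} instead of spread elements, and ask for which matrices $A$ the solutions of $x_j=x_iA$ form a union of spread elements. Normality of the $k$-th coordinate space means that the variable $x_k$ may be eliminated. Two eliminations show that these matrices form a field. Only three variables occur at a time, so the value of $r$ plays no role, and neither the induction, the extension lemma nor the theory of quasifields is needed. The only result we quote is Wedderburn's theorem that every finite division ring is commutative \cite{Wed}.

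The algebraic plan, which is to obtain products from $r$ of the normal elements and $I-A$ from the last one, is that of the case $r=3$ in \cite{RS}. The product formula \eqref{product} is a dual form of the multiplication in von Neumann's coordinatisation of modular lattices \cite{vN}, which descends from von Staudt's constructions. What we add is the observation that the computation, when carried out on equations, proves the theorem for every $r$ directly.

Section \ref{prelim} fixes the notation. Section \ref{rnormal} describes what follows from $r$ normal elements, and Section \ref{rplusone} completes the proof of Theorem \ref{main}. In Section \ref{spanning}, which is not needed for that proof, we remove the hypothesis that $q$ is odd from \cite[Theorem 5.7]{RS}.

\section{Preliminaries}\label{prelim}

We work in the $rn$-dimensional $\F_q$-vector space $V$ underlying $\PG(rn-1,q)$, and from now on dimensions are vector space dimensions. Thus a spread $\Sp$ is a set of $n$-dimensional subspaces such that each non-zero vector lies in exactly one of them. It is Desarguesian if the scalar multiplication on $V$ extends to a field of order $q^n$ whose one-dimensional subspaces are the elements of $\Sp$.

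\subsection{Coordinates}\label{coords}

Let $W=\F_q^n$, with $n\times n$ matrices over $\F_q$ acting on the right. We write vectors of $W^r$ as $x=(x_1,\ldots,x_r)$ with $x_i\in W$. For matrices $A_1,\ldots,A_r$, at least one of which is non-singular, we put
\[
(A_1,\ldots,A_r)=\{(wA_1,\ldots,wA_r)\mid w\in W\}.
\]

Subspaces $S_0,S_1,\ldots,S_r$ of dimension $n$ are \emph{in general position} if any $r$ of them span $V$. In that case $V=S_1\oplus\cdots\oplus S_r$, and $S_0$ projects bijectively onto each summand. Projecting a basis of $S_0$ to the summands identifies $V$ with $W^r$ in such a way that
\begin{equation}\label{frame}
S_0=(I,I,\ldots,I),\qquad S_1=(I,0,\ldots,0),\quad\ldots,\quad S_r=(0,\ldots,0,I).
\end{equation}

\subsection{Closed subspaces}

\begin{definition}
A subspace of $V$ is \emph{closed} (with respect to $\Sp$) if it contains every element of $\Sp$ that it meets non-trivially.
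\end{definition}

The non-zero closed subspaces are those that are unions of spread elements. So $E\in\Sp$ is normal precisely when $X+E$ is closed for every $X\in\Sp$.

\begin{lemma}\label{closed}
An intersection of closed subspaces is closed. If $U$ is closed and $E$ is a normal element, then $U+E$ is closed.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, $U+E$ is the union of $E$ and the closed subspaces $X+E$, where $X\in\Sp$ and $X\subseteq U$.
\end{proof}

We use this lemma throughout without further reference.

\section{Spreads with $r$ normal elements in general position}\label{rnormal}

In this section $r>2$, the spread $\Sp$ contains the subspaces \eqref{frame}, and $S_1,\ldots,S_r$ are normal. For distinct $i,j\in\{1,\ldots,r\}$ and an $n\times n$ matrix $A$, define
\[
H_i=\{x\mid x_i=0\},\qquad H_{ij}(A)=\{x\mid x_j=x_iA\},\qquad \Mb_{ij}=\{A\mid H_{ij}(A)\text{ is closed}\}.
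\]
Each $H_i$ is a sum of normal elements, so it is closed. Adding $S_k$ to a subspace frees the coordinate $x_k$. In particular, if $X=(A_1,\ldots,A_r)$ with $A_i=I$, then
\begin{equation}\label{entry}
X+\sum_{k\in\{1,\ldots,r\}\setminus\{i,j\}}S_k=H_{ij}(A_j).
\end{equation}
Taking $X=S_i$ and $X=S_0$ shows that $0,I\in\Mb_{ij}$.

\begin{lemma}\label{group}
The sets $\Mb_{ij}$ are all equal to one set $\Mb$, which has the following properties.
\begin{enumerate}
\item[(i)] The non-zero matrices of $\Mb$ form a group under multiplication.
\item[(ii)] Every element of $\Sp$ has the form $(A_1,\ldots,A_r)$ with $A_1,\ldots,A_r\in\Mb$.
\item[(iii)] $u\Mb=W$ for every non-zero $u\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $i,j,k$, eliminating $x_j$ from $x_j=x_iA$ and $x_k=x_jB$ gives
\begin{equation}\label{product}
\bigl(H_{ij}(A)\cap H_{jk}(B)\bigr)+S_j=H_{ik}(AB).
\end{equation}
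Hence $\Mb_{ij}\Mb_{jk}\subseteq\Mb_{ik}$. As both factors contain $I$, we get $\Mb_{ij}\subseteq\Mb_{ik}$ and $\Mb_{jk}\subseteq\Mb_{ik}$, and by symmetry these are equalities. So changing one index does not change the set. Since $r>2$, such changes connect any two ordered pairs of distinct indices. Thus all $\Mb_{ij}$ equal one set $\Mb$, and $\Mb\Mb\subseteq\Mb$.

(i) If $A\in\Mb$ is singular, then the closed subspace $H_{12}(A)$ meets $S_1$ non-trivially. It therefore contains $S_1$, which means that $A=0$. If $A\in\Mb$ is non-singular, then $H_{21}(A^{-1})=H_{12}(A)$, so $A^{-1}\in\Mb$.

(ii) Let $X\in\Sp$ and choose $i$ with $X\not\subseteq H_i$. As $H_i$ is closed, $X\cap H_i=\{0\}$, so $x\mapsto x_i$ maps $X$ bijectively onto $W$. Hence $X=(A_1,\ldots,A_r)$ with $A_i=I$, and \eqref{entry} shows that every $A_j$ lies in $\Mb$.

(iii) Let $v\in W$. By the proof of (ii), the spread element containing $(u,v,0,\ldots,0)$ has the form $(I,A_2,\ldots,A_r)$ with $A_2\in\Mb$, and then $v=uA_2$.
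\end{proof}

\section{Spreads with $r+1$ normal elements in general position}\label{rplusone}

One more property of $\Mb$ makes it a field.

\begin{lemma}\label{field}
In the setting of Section \ref{rnormal}, suppose that $I-A\in\Mb$ for all $A\in\Mb$. Then $\Sp$ is Desarguesian.
\end{lemma}

\begin{proof}
For $A,B\in\Mb$ with $A\neq0$ we have $A-B=A(I-A^{-1}B)\in\Mb$. To cover $A=0$ it suffices to show that $-I\in\Mb$. This is clear for even $q$. For odd $q$, Lemma \ref{group}(iii) gives $|\Mb|>2$, and for $C\in\Mb\setminus\{0,I\}$ we get $-I=(C-I)(I-C)^{-1}\in\Mb$. So $\Mb$ is a finite division ring, and by Wedderburn's theorem it is a field.

By Lemma \ref{group}(iii), $W$ is one-dimensional over $\Mb$. Hence $|\Mb|=q^n$, and every $\Mb$-linear map of $W$ belongs to $\Mb$; in particular $\F_qI\subseteq\Mb$. Let $\Mb$ act coordinatewise on $V=W^r$. By Lemma \ref{group}(ii) and commutativity, each element of $\Sp$ is an $\Mb$-subspace, and it is one-dimensional because it has $q^n$ vectors. These elements cover $V$, so they are all the one-dimensional $\Mb$-subspaces.
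\end{proof}

\begin{theorem}\label{main}
Let $r>2$. Every $(n-1)$-spread of $\PG(rn-1,q)$ that has $r+1$ normal elements in general position is Desarguesian.
\end{theorem}

\begin{proof}
Choose coordinates in which the normal elements are those in \eqref{frame}, and let $A\in\Mb$. As $S_0$ is normal, the subspace
\begin{equation}\label{shift}
U=\bigl(H_{12}(A)\cap H_3\bigr)+S_0=\{x\mid x_2-x_3=(x_1-x_3)A\}
\end{equation}
is closed. (The equality holds because $x-(w,\ldots,w)\in H_3$ exactly when $w=x_3$.) Setting $x_1=0$ and then freeing $x_1$, we find that
\begin{equation}\label{minus}
(U\cap H_1)+S_1=H_{32}(I-A)
\end{equation}
is closed. So $I-A\in\Mb$, and Lemma \ref{field} applies.
\end{proof}

\section{Spreads spanned by their normal elements}\label{spanning}

For odd $q$, the next theorem is \cite[Theorem 5.7]{RS}, where it is obtained by way of subplane closures and semifield spreads. Here it needs only one variant of \eqref{shift}.

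\begin{theorem}\label{span}
Let $r>2$ and let $q$ be any prime power. If an $(n-1)$-spread $\Sp$ of $\PG(rn-1,q)$ has more than $r$ normal elements, and its normal elements span the whole space, then $\Sp$ is Desarguesian.
\end{theorem}

\begin{proof}
A sum of normal elements is closed, so any further normal element lies in it or meets it trivially. We can therefore pick normal elements one at a time until $V=S_1\oplus\cdots\oplus S_r$. Let $E$ be another normal element. After renumbering, $E$ contains a vector $e_1+\cdots+e_t$ with $0\neq e_i\in S_i$ and $t\geq2$.

Choose non-zero $e_i\in S_i$ for $i>t$, and let $S_0$ be the spread element containing $e_1+\cdots+e_r$. The sum of any $r-1$ of $S_1,\ldots,S_r$ is closed and does not contain $S_0$, so it meets $S_0$ trivially. Hence $S_0,\ldots,S_r$ are in general position, and we may assume \eqref{frame}. Closedness also gives
\[
E\subseteq S_1+\cdots+S_t\qquad\text{and}\qquad S_0\subseteq E+S_{t+1}+\cdots+S_r.
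\]
It follows that $E=(I,\ldots,I,0,\ldots,0)$, with $t$ entries equal to $I$.

Let $A\in\Mb$. If $t\geq3$, then \eqref{shift} holds with $E$ in place of $S_0$, as it involves only the first three coordinates. If $t=2$, take instead
\[
U=\bigl(H_{31}(A)\cap H_{32}(I)\bigr)+E=\{x\mid x_2-x_1=x_3(I-A)\}.
\]
In both cases $U$ is closed and satisfies \eqref{minus}. So $I-A\in\Mb$, and Lemma \ref{field} applies.
\end{proof}

\begin{remark}
Lemma \ref{group} also yields the description in \cite[Theorem 3.1]{RS} of the spreads having $r$ normal elements that span the space. Choose $S_0$ through any vector whose $r$ components are non-zero, as above. If $A_1,\ldots,A_r\in\Mb$ and $A_i\neq0$, then
\[
(A_1,\ldots,A_r)=\bigcap_{j\neq i}H_{ij}(A_i^{-1}A_j)
\]
is closed and $n$-dimensional, so it belongs to $\Sp$. Thus $\Sp$ consists of all the subspaces given by non-zero $r$-tuples over $\Mb$. The elements $(I,A,0,\ldots,0)$, $A\in\Mb$, meet pairwise trivially, so distinct matrices of $\Mb$ have a non-singular difference, and $|\Mb|=q^n$ by Lemma \ref{group}(iii). Being closed under multiplication, $\Mb$ is a nearfield spread set in the sense of \cite{RS}.
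\end{remark}

\end{document}
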